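\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\def\R{\mathbb R}
\def\N{\nabla}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\si{\sigma}
\def\U{\mathcal U}
\def\LL{\mathcal L}
\def\E{\mathcal E}
\def\bn{\mathbf n}
\def\be{\mathbf e}

\begin{document}

\title[Uniqueness and nonuniqueness with a repulsive gradient term]{Uniqueness and nonuniqueness results for a degenerate parabolic problem with a repulsive gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deal with the uniqueness of solutions of Cauchy-Dirichlet problems modelled on
\[
u_t-\Delta_pu=|\N u|^q+f(t,x),\qquad 2<p<N,\quad p-\tfrac{N}{N+1}<q<p,
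\]
with initial datum in the critical space $L^\si(\Omega)$. Solutions are known to exist in a natural energy class, which is a uniqueness class when $p=2$. We prove that it is not a uniqueness class for any $p$ and $q$ in the above range, even for the model equation with zero initial datum. If $f$ is more summable, uniqueness does hold for all data in $L^\si(\Omega)$, with measurable coefficients and without convexity.

We also show that a solution $v$ is the only one as soon as
\[
|\N v|^{2q-p}\in L^\rho(0,T;L^\kappa(\Omega)),\qquad \frac1\rho+\frac{N}{p\kappa}\le1,\qquad \kappa\ge\frac{N(p-1)}{p}.
\]
The first inequality is always sharp. The second is sharp at least for $p\ge3$, where uniqueness fails even among bounded solutions of finite energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^N$ and set $Q_T=(0,T)\times\Omega$. This paper is about the uniqueness of solutions of
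\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t-\dive a(t,x,\N u)=H(t,x,\N u)&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
when the operator is degenerate, $H$ grows superlinearly and the data are unbounded. The guiding example, always taken with the same initial and boundary conditions, is the viscous Hamilton-Jacobi equation
\begin{equation}\label{M}\tag{M}
u_t-\Delta_pu=|\N u|^q+f(t,x).
\end{equation}
Throughout the paper
\[
2<p<N,\qquad p-\frac N{N+1}<q<p,\qquad \si=\frac{N(q-p+1)}{p-q}>1 .
\]

The existence theory in the optimal space $L^\si$ is due to Ben-Artzi, Souplet and Weissler \cite{BASW} for the Laplacian, and to Magliocca \cite{M} for general operators. In \cite{M} the data are $u_0\in L^\si(\Omega)$ and $f\in L^r(0,T;L^m(\Omega))$, with
\begin{equation}\label{F}\tag{F}
\frac{N(q-p+1)}{m}+\frac{2q-p}{r}\le q,
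\end{equation}
and the solutions are found in the regularity class
\begin{equation}\label{RC}\tag{RC}
u\in C([0,T];L^\si(\Omega)),\qquad \iint_{Q_T}(1+|u|)^{\si-2}|\N u|^p<\infty .
\end{equation}

Let us recall what is known about uniqueness. A condition like \eqref{RC} is needed, because less regular solutions are not unique even for $p=2$, see \cite{BASW} and \cite[Appendix A]{LM}. When $p=2$, Magliocca and Porretta \cite{MP} prove a comparison principle in \eqref{RC}. The work closest to ours is that of Leonori and Magliocca \cite{LM}, who obtain comparison results in \eqref{RC} by linearization if $p\le2$ and by a convexity argument if $p>2$. The latter requires a structure condition on $H$ which does not follow from the summability of $f$. Slower growths of $H$ are treated in \cite{DFG}.

These results suggest that \eqref{RC} is the well-posedness class of \eqref{P} for every $p$, and it is described in this way in \cite{M2}. Our aim is to show that this is false for $p>2$, and to find the conditions under which uniqueness does hold.

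\subsection{Comments on the stationary problem and on the methods}

The stationary analogue of \eqref{RC} comes from \cite{GMP}, and its role in uniqueness for $p=2$ was shown in \cite{BP}. For $p>2$, the stationary comparison principles of \cite{P08,LPR} need further assumptions, because of the same degeneracy that we meet here.

From \cite{GMP,M} we take the absorption of the gradient term on high level sets (Lemma \ref{abs}). Lemma \ref{smooth} extends a regularizing effect proved in \cite{M2} for $f=0$. The use of a convex function of the solution to gain a term $|\N u|^p$ is in the spirit of Barles and Murat \cite{BM}. In the counterexamples we first design one solution and then define $f$ from it, as in the forced examples of \cite{V,ABC} in fluid dynamics. The second solution is not produced by a spectral instability, but by a microstructure, which we analyse with the laminates and correctors of homogenization theory \cite{T}.

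\section{On the uniqueness thresholds}\label{sec2}

This Section is only heuristic and is not used in the proofs. Let $w=u-v$ be the difference of two solutions of \eqref{M}, and set $V=|\N v|^{2q-p}$. The equation of $w$ dissipates the energy
\[
D=(|\N u|+|\N v|)^{p-2}|\N w|^2,
\]
and its linearized right-hand side has size at most $\sqrt{VD}$. If $|\N v|$ were locally of constant size, the diffusion $|\N v|^{p-2}$ would be effective and the scaling of the equation would give the threshold. However, $\N v$ may be large on a thin spiral sheet and vanish between its turns. The strong diffusion then acts only along the sheet, while the $p$-Laplacian of $w$ alone acts across the turns. In the worst case $D\simeq|\N w|^p$ on average, and $w$ behaves like a solution of
\[
w_t-\Delta_pw=\sqrt V\,|\N w|^{p/2}.
\]
For this equation, a variation of height $\delta$ at the length scale $\ell$ takes a time $\tau=\ell^p\delta^{2-p}$, and the right-hand side matters if $V\simeq1/\tau$. The maximum of $w$ can thus leave zero in two ways. It can jump, so that $\delta\simeq1$ and $V\simeq1/t$ on $\{|x|<t^{1/p}\}$. Or it can grow at unit speed, so that $\delta\simeq\tau$ and $V\simeq|x|^{-p'}$. These two profiles give the two inequalities in \eqref{C} below.

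\section{Assumptions and statements}

\subsection{Assumptions}

The functions $a$ and $H$ are of Carath\'eodory type, with $a(t,x,0)=0$ and $f:=H(\cdot,\cdot,0)\in L^1(Q_T)$. We assume that, for some $\alpha,\Lambda>0$, almost every $(t,x)$ and all $X,Y\in\R^N$,
\begin{gather}
(a(t,x,X)-a(t,x,Y))\cdot(X-Y)\ge\alpha(|X|+|Y|)^{p-2}|X-Y|^2,\label{A1}\tag{A1}\\
|a(t,x,X)-a(t,x,Y)|\le\Lambda(|X|+|Y|)^{p-2}|X-Y|,\label{A2}\tag{A2}\\
|H(t,x,X)-H(t,x,Y)|\le\Lambda(|X|+|Y|)^{q-1}|X-Y|.\label{H}\tag{H}
\end{gather}
No continuity in $(t,x)$, convexity or sign condition is required.

\begin{definition}
A solution of \eqref{P} is a renormalized solution with $H(t,x,\N u)\in L^1(Q_T)$, as in \cite[Definition 6.1]{M}. It belongs to the class $\U$ if $u\in C([0,T];L^\si(\Omega))$ and $|\N u|\in L^{\bar q}(Q_T)$ for some $\bar q>q$.
\end{definition}

\begin{remark}\label{class}
Solutions which satisfy \eqref{RC} belong to $\U$, with a bound on $\|\N u\|_{L^{\bar q}}$. If $\si\ge2$, take $\bar q=p$. If $\si<2$, take $\bar q=q+(\si-1)(p-q)$ and note that
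\[
|\N u|^{\bar q}\le(1+|u|)^{\si-2}|\N u|^p+(1+|u|)^{\si-2+p+p\si/N}.
\]
The last term is integrable by the Gagliardo-Nirenberg inequality.
\end{remark}

For $\nu>1$ we set
\[
r_\nu=\frac{\nu+p-2}{p-1},\qquad \frac1{m_\nu}=\frac pN+\frac{N-p}{Nr_\nu}.
\]
Both exponents increase with $\nu$, and $1<m_\nu<N/p$. The couple $(m_\si,r_\si)$ gives equality in \eqref{F}. We also set
\[
b=\frac{q(3p-4)}{(p-1)(2q-p)} .
\]

\subsection{Statements of the main results and comments}

\begin{theo}[Nonuniqueness in the existence class]\label{T1}
There exists $f$, smooth for $t>0$, such that \eqref{M} with $u_0=0$ has two different solutions satisfying \eqref{RC}. We have $f\in L^r(0,T;L^m(\Omega))$ for every couple $(m,r)$ with $m<N/2$ which gives equality in \eqref{F}, and for all couples close enough to such a one. Each of the two solutions is a limit of bounded solutions whose data converge to $(0,f)$ in $L^\si(\Omega)\times L^{r_\si}(0,T;L^{m_\si}(\Omega))$.
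\end{theo}

Hence neither a strict inequality in \eqref{F} nor an approximation procedure restores uniqueness. The next result shows that the obstruction comes from $f$ and not from the initial datum.

\begin{theo}[Uniqueness for all initial data]\label{T2}
Assume \eqref{A1}, \eqref{A2}, \eqref{H}, $u_0\in L^\si(\Omega)$ and $f\in L^r(0,T;L^m(\Omega))$ with
\begin{equation}\label{F2}
\frac1r+\frac N{pm}<1,\qquad m>\frac{N(p-1)(2q-p)}{pq}.
\end{equation}
Then \eqref{P} has at most one solution in $\U$. In particular, the solution constructed in \cite{M} is unique.
\end{theo}

For a general $f$, uniqueness is decided by the gradient of one solution.

\begin{theo}[The sharp criterion]\label{T3}
Let $1\le\rho,\kappa\le\infty$, and consider the conditions
\begin{gather}
|\N v|^{2q-p}\in L^\rho(0,T;L^\kappa(\Omega)),\label{G}\tag{G}\\
\frac1\rho+\frac N{p\kappa}\le1,\qquad\kappa\ge\frac N{p'}.\label{C}\tag{C}
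\end{gather}
\begin{itemize}
\item[(i)] Assume \eqref{A1}, \eqref{A2}, \eqref{H} and \eqref{C}. If a solution $v\in\U$ of \eqref{P} satisfies \eqref{G}, then it is the only solution in $\U$.
\item[(ii)] Assume that $\frac1\rho+\frac N{p\kappa}>1$, or that $\kappa<N/p'$ and $b<N$. Then, for suitable data, \eqref{M} has two different solutions $u,v\in\U$ such that $v$ satisfies \eqref{G}.
\end{itemize}
\end{theo}

\begin{theo}[Nonuniqueness with stationary data]\label{T4}
Let $b<N$ and $0\in\Omega$. There exist $v=v(x)\in L^\si(\Omega)$ and $f=f(x)$, compactly supported and smooth outside the origin, with
\[
|\N v|^{2q-p}\le C|x|^{-p'},\qquad|f|\le C|x|^{-b},
\]
such that \eqref{M} with $u_0=v$ has a continuum of solutions in $\U$, one of which is $v$. If $q(3p-4)\ge p^2$, these solutions are bounded and belong to $L^p(0,T;W^{1,p}_0(\Omega))$.
\end{theo}

If $p\ge3$, both numerical conditions of Theorem \ref{T4} hold for every admissible $q$. Indeed, $(p-1)(3p-4)>p^2$, and $b$ decreases with $q$. Thus $q>p-1$ gives $b<5$, while for $N=4$ the bound $q>p-\frac45$ gives $b<4$. \emph{For $p\ge3$, condition \eqref{C} is therefore necessary and sufficient, endpoints included.} Since $b<q/(q-p+1)$, the same is true for every $p>2$ when $q\ge N(p-1)/(N-1)$.

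Two questions remain open. We do not know whether $\kappa\ge N/p'$ is necessary when $b\ge N$. Moreover, we do not determine the exact threshold in terms of $f$: the bound on $m$ in \eqref{F2} exceeds the exponent $N/b$ of Theorem \ref{T4} by the factor $(3p-4)/p$.

\subsection{Plan of the paper}

Theorems \ref{T3}(i) and \ref{T2} are proved in Section \ref{secu}. Section \ref{secb} contains the construction of the spiral structure. In Section \ref{secn} we repeat it on infinitely many scales and obtain Theorems \ref{T1}, \ref{T4} and \ref{T3}(ii). The Appendix collects the facts on $L^1$ data that we use.

\subsection*{Notation}
The letters $c,C$ stand for positive constants which may change from line to line. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, $L^rL^m$ for $L^r(0,T;L^m(\Omega))$, and $B_R$ for the ball of radius $R$ centred at the origin.

\section{The uniqueness results}\label{secu}

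\subsection{Test functions and basic inequalities}

\begin{lemma}\label{abs}
For every $\nu>1$ there is $C$ such that, for all $\e>0$ and $w\in W^{1,1}_0(\Omega)\cap L^\si(\Omega)$,
\[
\int_\Omega(\e+|w|)^{\nu-2}|w|\,|\N w|^q\le C\|w\|_\si^{q-p+1}\int_\Omega(\e+|w|)^{\nu-2}|\N w|^p .
\]
\end{lemma}

\begin{proof}
Let $I$ be the last integrand and $y=(\e+|w|)^{(\nu-2)/p}w$, so that $|\N y|^p\le CI$. The first integrand equals $I^{q/p}|y|^{p-q}|w|^{q-p+1}$. We apply H\"older's inequality with indices $(\frac pq,\frac{p^*}{p-q},\frac N{p-q})$, and then Sobolev's inequality to $y$.
\end{proof}

\begin{lemma}\label{pot}
Let $m>N/p$ and $\vartheta=N/(pm)$. If $y\ge1$, $y-1\in W^{1,p}_0(\Omega)$ and $\e>0$, then
\[
\int_\Omega|V|y^p\le\e\int_\Omega|\N y|^p+C\Big[\big(\e^{-\vartheta}\|V\|_m\big)^{\frac1{1-\vartheta}}+\|V\|_m\Big]\int_\Omega y^p .
\]
\end{lemma}

\begin{proof}
Interpolation and Sobolev's inequality for $y-1$ give
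\[
\|y\|_{pm'}^p\le C\|\N y\|_p^{p\vartheta}\|y\|_p^{p(1-\vartheta)}+C\|y\|_p^p.
\]
We conclude by the inequalities of H\"older and Young.
\end{proof}

In the rest of this Section $u,v\in\U$ solve \eqref{P} with the same data, and
\[
w=u-v,\qquad g=|\N u|+|\N v|,\qquad D=g^{p-2}|\N w|^2\ge|\N w|^p.
\]
We fix $\nu\in(1,\min\{2,\si\})$ so close to $1$ that $g^q(|u|+|v|)^{\nu-1}\in L^1(Q_T)$. For $k,n\ge1$ and $s\ge0$ we define
\begin{gather*}
\psi(s)=\int_0^sk\,e^{k\min\{z,n\}}(1+k(z-n)_+)^{\nu-2}dz,\qquad\Psi(s)=\int_0^s\psi,\\
\Phi(s)=e^{k\min\{s,n\}}(1+k(s-n)_+)^\nu .
\end{gather*}
For $s\le n$ we have $\psi=e^{ks}-1$ and $k\Psi=e^{ks}-1-ks$. For $s\ge n$, the functions $\psi$ and $k\Psi$ are comparable to $e^{kn}(1+k(s-n))^{\nu-1}$ and to $\Phi$ respectively. Hence, with $C$ independent of $k$ and $n$,
\begin{equation}\label{psi}
\begin{gathered}
\psi^2\le C\Psi\psi',\qquad k\Psi\le C\Phi,\qquad\Phi\le C(1+k\Psi),\qquad\psi'\le k\Phi,\\
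\psi\le C\big(k^{-1}+(s-n)_+\big)\psi',\qquad|(\Phi^{1/p})'|^p\le Ck^{p-1}\psi'.
\end{gathered}
\end{equation}

\subsection{The criterion on the gradient}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $V=|\N v|^{2q-p}$. Since $g\le2|\N v|+|\N w|$, assumption \eqref{H} gives
\begin{equation}\label{Hd}
|H(t,x,\N u)-H(t,x,\N v)|\le C\sqrt{VD}+C|\N w|^q.
\end{equation}
We evaluate $\psi,\Psi,\Phi$ at $w_+$. By truncation and our choice of $\nu$, we may use $\psi$ in \eqref{en}, and $\psi'D$ is integrable on $\{w>0\}$. On this set, \eqref{psi} and Young's inequality yield
\[
\big(C\sqrt{VD}+C|\N w|^q\big)\psi\le\frac\alpha2\psi'D+\frac Ck(1+V)\Phi+C\psi'\,(w-n)_+|\N w|^q .
\]
On $\{w>n\}$ the function $\psi'$ is a constant multiple of $(k^{-1}+(w-n)_+)^{\nu-2}$. By Lemma \ref{abs}, the integral over $\Omega$ of the last term is at most
\[
C\|(w-n)_+\|_\si^{q-p+1}\int_\Omega\psi'|\N w_+|^p.
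\]
Since $w\in C([0,T];L^\si(\Omega))$, we can fix $n$, independent of $k$, for which the factor in front of this integral is at most $\alpha/4$. We multiply the resulting inequality by $k$ and set $y=\Phi^{1/p}$. Then \eqref{psi} gives
\begin{equation}\label{y}
\int_\Omega y(t)^p+k^{2-p}\iint_{Q_t}|\N y|^p\le C+C\iint_{Q_t}(1+V)y^p ,
\end{equation}
with $C$ independent of $k$.

Set $\kappa_0=N/p'$ and $\rho_0=\frac{p-1}{p-2}$. We claim that $V=V_1+V_2$, with $V_2\in L^1L^\infty$ and with $V_1$ as small as we wish in $L^{\rho_0}L^{\kappa_0}$. If $\kappa=\infty$, take $V_1=0$. Otherwise we may lower $\rho$ so that $\frac1\rho+\frac N{p\kappa}=1$. For $A\ge1$, let $V_1(t)$ be the restriction of $V(t)$ to the set where it exceeds $A\|V(t)\|_\kappa^\rho$. Then
\[
\|V_1(t)\|_{\kappa_0}^{\rho_0}\le\|V(t)\|_\kappa^{\rho\rho_0(1-\kappa/\kappa_0)+\rho_0\kappa/\kappa_0}=\|V(t)\|_\kappa^\rho ,
\]
and the claim follows by dominated convergence as $A\to\infty$.

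We apply Lemma \ref{pot} to $V_1$, with $m=\kappa_0$ and $\e=ck^{2-p}$. Here $\vartheta=\frac1{p-1}$, so $\e^{-\vartheta/(1-\vartheta)}=Ck$. Gronwall's lemma turns \eqref{y} into
\[
\int_\Omega e^{k\min\{w_+(t),n\}}\le\int_\Omega y(t)^p\le C_A\exp\Big(Ck\|V_1\|_{L^{\rho_0}L^{\kappa_0}}^{\rho_0}\Big).
\]
Letting $k\to\infty$ we find $\min\{w_+,n\}\le C\|V_1\|^{\rho_0}_{L^{\rho_0}L^{\kappa_0}}$, and letting $A\to\infty$ we find $w\le0$. The same argument applies to $-w$.
\end{proof}

\begin{remark}\label{comp}
The proof uses only \eqref{en} for $w_+$. It thus also gives the comparison principle between a bounded subsolution and a bounded supersolution of finite energy, ordered on the parabolic boundary, if one of them has bounded gradient.
\end{remark}

\subsection{The regularizing effect}

We now assume \eqref{F2}, we lower $\nu$ so that $(\nu-1)m'\le\si$, and we set
\[
h=\frac{p-q}{2q-p}=\frac N{N(p-2)+p\si}.
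\]

\begin{lemma}\label{smooth}
We have $t^h\|u(t)\|_\infty\to0$ as $t\to0$, and the same holds for $v$.
\end{lemma}

\begin{proof}
By symmetry it is enough to bound $u$ from above. Let $U=(u-l)_+$ and $\beta=(\nu+p-2)/p$. We use $\int_0^U(\e+z)^{\nu-2}dz$ in \eqref{en}. For all large $l$, Lemma \ref{abs} allows us to absorb the gradient term. Letting $\e\to0$, we obtain
\begin{equation}\label{dg}
\int_\Omega U(t)^\nu+c\int_s^t\!\!\int_\Omega|\N U^\beta|^p\le\int_\Omega U(s)^\nu+\nu\int_s^t\!\!\int_\Omega|f|U^{\nu-1},\qquad0\le s<t .
\end{equation}
Fix $\delta>0$. For small $\tau$ let $M=\delta\tau^{-h}$ and $\ell^p=\tau M^{p-2}$, and for $0\le t\le2$ set
\[
\hat u(t,x)=M^{-1}u(\tau t,\ell x),\qquad\hat f(t,x)=\tau M^{-1}f(\tau t,\ell x).
\]
These functions satisfy \eqref{dg} at all levels $l\ge1/2$. The product $M^\si\ell^N$ does not depend on $\tau$, so $(\hat u-\frac14)_+\to0$ in $L^\infty L^\si$ as $\tau\to0$. Moreover $\hat f\to0$ in $L^rL^m$, by the first inequality in \eqref{F2}.

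Let $U_i=(\hat u-1+2^{-i-1})_+$, $t_i=1-2^{-i}$ and
\[
Y_i=\sup_{t_i\le t\le2}\int U_i^\nu+\int_{t_i}^2\!\int|\N U_i^\beta|^p .
\]
Both $U_0^\nu$ and $U_0^{(\nu-1)m'}$ are bounded by $C(\hat u-\frac14)_+^\si$. Hence \eqref{dg} shows that $Y_0\to0$ as $\tau\to0$. Set
\[
\lambda=\frac1{m'}-\frac{N-p}{Nr'},\qquad d=\frac{p\beta}{r'}+\nu\lambda.
\]
By \eqref{F2} we have $\lambda+\frac1{r'}>1$, so $\lambda>0$ and $d>\nu$. The inequalities of H\"older and Sobolev give
\[
\int_{t_i}^2\!\int|\hat f|U_i^d\le\int_{t_i}^2\|\hat f\|_m\|U_i^\beta\|_{p^*}^{p/r'}\Big(\int U_i^\nu\Big)^\lambda\le C\|\hat f\|_{L^rL^m}Y_i^{\lambda+1/r'} .
\]
In the same way $\int_{t_i}^2\!\int U_i^{p\beta+p\nu/N}\le CY_i^{1+p/N}$. We average \eqref{dg} for $U_{i+1}$ over $s\in(t_i,t_{i+1})$, and we use that $U_i\ge2^{-i-2}$ where $U_{i+1}>0$. This yields
\[
Y_{i+1}\le C^{i+1}\big(Y_i^{1+p/N}+Y_i^{\lambda+1/r'}\big).
\]
For small $\tau$ it follows that $Y_i\to0$, and so $u(\tau)\le\delta\tau^{-h}$.
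\end{proof}

\subsection{The criterion on the data}

\begin{proof}[Proof of Theorem \ref{T2}]
It is enough to prove that $w=0$ for small times, since the argument can be restarted at any time at which $w$ vanishes.

By the $L^1$ contraction, $\|w(t)\|_1\le C\iint_{Q_t}g^q\le Ct^{1-q/\bar q}$. Interpolating with $L^\si$, we get $\int_\Omega|w(t)|^\nu=o(t^\iota)$ for all small $\iota>0$. Let $\vartheta=N/(pm)$. The second inequality in \eqref{F2} reads $(p-2)\vartheta-h<1-\vartheta$. We can thus fix such a $\iota<h$, and $\lambda\in(0,1)$, with
\begin{equation}\label{lam}
(p-2)\vartheta-\lambda(h-\iota)\le\lambda(1-\vartheta).
\end{equation}
We take $n=1$ and evaluate $\psi,\Psi,\Phi$ at $|w|$. For small $\delta,\e>0$ we define
\[
M(t)=\Big(\frac\e t+k^\lambda\Big)^h,\qquad\zeta=1+\delta\,\frac{u^2+v^2}{M^2},\qquad E(t)=k\int_\Omega\zeta\Psi .
\]
By Lemma \ref{smooth}, $|u|+|v|\le M$ on an interval $(0,t_0]$, where $t_0\le1$ depends on $\e$ but not on $k$. In particular $u$ and $v$ are bounded and have finite energy on compact subintervals of $(0,t_0]$. We may therefore differentiate $E$, after a regularization in time. This amounts to testing the equation of $w$ with $\zeta\psi\,{\rm sign}\,w$, and those of $u$ and $v$ with $2\delta u\Psi/M^2$ and $2\delta v\Psi/M^2$. Since $1\le\zeta\le2$, $|\N\zeta|\le2\delta g/M$ and $|M'|\le hM/t$, we find
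\begin{multline*}
\frac{E'}k+\alpha\int_\Omega\psi'D+c\delta\int_\Omega\frac{g^p}{M^2}\Psi\\
\le C\int_\Omega\Big(\frac{\delta g^{p-1}}M+g^{q-1}\Big)|\N w|\psi+C\delta\int_\Omega\Big(\frac{g^q+|f|}M+\frac1t\Big)\Psi .
\end{multline*}
Because $\psi^2\le C\Psi\psi'$, the first term on the right is at most
\[
\frac\alpha2\int_\Omega\psi'D+C\int_\Omega\Big(\frac{\delta^2g^p}{M^2}+g^{2q-p}\Big)\Psi .
\]
Young's inequality also gives $g^{2q-p}+g^q/M\le\delta^2g^p/M^2+C_\delta M^{1/h}$. Hence, for small $\delta$, all the terms containing $g^p$ are absorbed. With $y=\Phi^{1/p}$, we deduce from \eqref{psi} that
\[
E'+ck^{2-p}\int_\Omega|\N y|^p\le\Big(\frac{C\delta+C_\delta\e}t+C_\delta k^\lambda\Big)E+\frac CM\int_\Omega|f|y^p .
\]
We fix $\delta$, and then $\e$, so that $C\delta+C_\delta\e\le\iota$. To the last term we apply Lemma \ref{pot}, together with \eqref{lam} and the bounds
\[
M^{-1}\le Ct^\iota k^{-\lambda(h-\iota)},\qquad\int_\Omega y^p\le C(1+E).
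\]
We obtain
\[
E'\le\Big(\frac\iota t+Ck^\lambda\Big)E+Ct^\iota k^\lambda B(t)(1+E),\qquad B=1+\|f\|_m^{1/(1-\vartheta)}\in L^1(0,T).
\]
Thus $Y=t^{-\iota}E$ satisfies $Y'\le Ck^\lambda B(1+Y)$. Moreover $Y(0^+)=0$, because $\Psi(s)\le C_ks^\nu$. It follows that
\[
\int_\Omega e^{k\min\{|w(t)|,1\}}\le C(1+E(t))\le Ce^{Ck^\lambda}\qquad\text{for }t\le t_0 .
\]
Since $\lambda<1$, letting $k\to\infty$ gives $w(t)=0$.
\end{proof}

\section{The spiral structure}\label{secb}

From now on $a(X)=|X|^{p-2}X$ and
\[
\LL_\gamma u=u_t-\Delta_pu-\gamma|\N u|^q .
\]
The next result says that, however small $\gamma$ is, a suitable $v$ forces $u-v$ to stay almost above a prescribed function $Z$. No differential inequality is asked of $Z$ on the set $O$ which supports $v$.

\begin{proposition}\label{block}
Let $U$ be a ball or an annulus centred at the origin, $Q=(0,1)\times U$, and let $Z\in C^\infty(\overline Q)$ be radial in $x$. Let $O=I\times U'$, where $I$ is $(0,1)$ or $[0,1]$ and $U'\subset U$ is open and radially symmetric. Assume that
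\[
\N Z\ne0\ \text{ in }O,\qquad Z_t<\Delta_pZ\ \text{ in }\overline Q\setminus O .
\]
Then for every $\e>0$ there exist $C,\gamma_0>0$ such that, for every $\gamma\in(0,\gamma_0)$, some $v\in C^\infty(\overline Q)$ with compact support in $O$ has the following properties.
\begin{itemize}
\item[(i)] With $g=\gamma^{-2/(2q-p)}$ and $\theta=g^{1-p/2}$,
\[
|v|\le Cg\theta,\qquad|\N v|\le Cg,\qquad|\LL_\gamma v|\le Cg^{p-1}/\theta .
\]
\item[(ii)] Let $u\in L^p(0,1;W^{1,p}(U))\cap C([0,1];L^2(U))$, with $u$ and $\LL_\gamma u$ bounded. If $\LL_\gamma u\ge\LL_\gamma v$ in $Q$ and $u-v\ge Z$ on the parabolic boundary of $Q$, then $u-v\ge Z-\e$ for $0\le t\le1$.
\end{itemize}
If $I=[0,1]$ and $Z_t$ is constant, then $v$ can be taken independent of $t$.
\end{proposition}

Observe that (ii) is unchanged if a constant is added to $Z$.

\subsection{A periodic corrugation}

Let $\bn,\be$ be orthonormal vectors, $s\in\R$ and $X=\pm\bn+s\be$. Since $Da(X)=|X|^{p-2}{\rm Id}+(p-2)|X|^{p-4}X\otimes X$, we have
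\begin{equation}\label{k}
k_0(s)\,Da(X)\be=\be\pm k_1(s)\bn,\qquad k_0(s)\,q|X|^{q-2}X\cdot\be=k_2(s),
\end{equation}
where
\[
k_0=\frac{(1+s^2)^{\frac{4-p}2}}{1+(p-1)s^2},\qquad k_1=\frac{(p-2)s}{1+(p-1)s^2},\qquad k_2=\frac{qs(1+s^2)^{\frac{q-p+2}2}}{1+(p-1)s^2}.
\]
A bar will denote the mean over a period.

\begin{lemma}\label{ratchet}
There is a smooth $1$-periodic function $s$ such that $\bar s=\overline{k_1(s)}=0$ and $\overline{k_2(s)}>0$.
\end{lemma}

\begin{proof}
The functions $s,k_1,k_2$ of the variable $s$ are linearly independent, because $0<\frac{q-p+2}2<1$. Consider the set of the vectors $\int_0^1(s,k_1(s),k_2(s))$, with $s\in C_c^\infty(0,1)$. It is convex, as one sees by placing two rescaled functions side by side. It is symmetric, since $k_1$ and $k_2$ are odd. It spans $\R^3$, since its closure contains the curve $(s,k_1(s),k_2(s))$. Hence it contains a neighbourhood of the origin.
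\end{proof}

We fix such an $s$ and set $\bar k=\overline{k_0(s)}>0$. We choose smooth $1$-periodic functions $h,h_0,h_1$ with
\[
h'=s,\qquad1+h_0'=k_0(s)/\bar k,\qquad h_1'=k_1(s).
\]

\subsection{Proof of Proposition \ref{block}}

Let $\varrho^2=x_1^2+x_2^2$ and $\Sigma=\{\varrho=0\}$. A function is called \emph{axisymmetric} if it is invariant under the rotations of $(x_1,x_2)$. Let $\vp:\R^N\setminus\Sigma\to\R/\mathbb Z$ be the polar angle of $(x_1,x_2)$ divided by $2\pi$. It is harmonic, and $\N\vp$ is orthogonal to the gradient of any axisymmetric function.

\medskip\noindent
\emph{Step 1: removing the axis.} The set $K=\{Z_t\ge\Delta_pZ\}$ is a compact subset of $O$. Take a smooth radial $\chi\ge0$, compactly supported in $O$ and equal to $1$ on $K$. Take also $\Theta\in C_c^\infty(\R)$ equal to $1$ near $0$, and add $A\chi\varrho^2\Theta(\varrho/\delta)$ to $Z$. On $\Sigma$ this leaves $Z_t$ and $\N Z$ unchanged, and it increases $\Delta_pZ$ by $4A\chi|\N Z|^{p-2}$. The $C^1$ norm of the added term is $O(A\delta)$.

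We choose $A$ large and then $\delta$ small. Up to halving $\e$, we may thus assume that $Z$ is only axisymmetric, that $\N Z\neq0$ in $O$, and that $K$ is a compact subset of $O\setminus\Sigma$. We fix a smooth axisymmetric function $\phi$, compactly supported in $O\setminus\Sigma$, with $0\le\phi\le\frac12$ and $\phi>0$ on $K$. Near its support we set
\[
\bn=\frac{\N Z}{|\N Z|},\qquad\be=\frac{\N\vp}{|\N\vp|},\qquad Y=\frac{|\N\vp|^2}{|\N Z|^2}\N Z .
\]

\noindent
\emph{Step 2: the profiles.} A \emph{profile} is a function of $(t,x,\xi)$ which is axisymmetric in $x$, $1$-periodic in $\xi$, and zero where $\phi=0$. Let $\Pi\in C^\infty(\R)$ be supported in $[0,1]$, with $|\Pi'|$ smooth and $\Pi'\ne0$ a.e.\ in $(0,1)$. For instance, $\Pi'$ can be a bump on $(0,\frac12)$ followed by its opposite. For $0\le\xi\le1$ we define the profiles
\[
W=e^{-1/\phi}\,\Pi(\xi/\phi),\qquad M=|\N Z|\,|W_\xi|,\qquad B=M^{p-2}/\bar k,\qquad S=\frac{(\xi-\phi)_+}{1-\phi}-\xi ,
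\]
and we set $\varsigma={\rm sign}\,W_\xi$. Then $W$ and $M$ are smooth and $S$ is Lipschitz continuous. The mean $\bar B=c|\N Z|^{p-2}\phi^{3-p}e^{-(p-2)/\phi}$ is smooth as well. Let
\[
F_0=(1-\phi)^{1-p}a(\N Z),\qquad R_0=Z_t-\dive(F_0+\bar BY)-L\,\bar k^{-1}\,\overline{k_2(s)}\;\overline{M^{q-1}}\,|\N\vp| .
\]
All terms of $R_0$ are continuous on $\overline Q$. On $\{\phi=0\}$ we have $\N\phi=0$, and so $R_0=Z_t-\Delta_pZ<0$. On $\{\phi>0\}$ the coefficient of $-L$ is positive. By compactness, we can fix $L$ so large that
\begin{equation}\label{R0}
\max_{\overline Q}R_0<0 .
\end{equation}

\noindent
\emph{Step 3: the functions $v$ and $z$.} We change $g$ and $\theta$ by fixed factors, which does not affect (i), so that
\begin{equation}\label{par}
g^{p-2}\theta^2=1,\qquad\gamma g^{q-1}\theta=\gamma g^{q-p/2}=L .
\end{equation}
Note that $\theta\to0$ as $\gamma\to0$. We use two more small parameters $\eta$ and $\omega$. Until the end of Step 6, the constants in $C$ and $O(\cdot)$ do not depend on $\eta,\omega,\theta$. We write $o(1)$ for quantities which tend to zero uniformly as $\omega+\theta\to0$, with $\eta$ fixed. Let
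\[
n=\lceil(\omega\theta)^{-1}\rceil,\qquad\Xi=Z/\theta-\vp .
\]
From now on the profiles are evaluated at $\xi=\Xi$, and $s,h,h_0,h_1$ at $n\vp$. Take a smooth function $\zeta(x)$ which vanishes near $\Sigma$ and equals $1$ near the support of $\phi$. We define
\[
v=g\theta W+\frac gn\frac M{|\N\vp|}h,\qquad z=Z+\theta S+\frac\theta n\zeta h_0,\qquad\tilde u=v+z .
\]
Then $v$ is smooth, $z$ is Lipschitz continuous, $z=Z+O(\theta)$, and
\begin{equation}\label{Dv}
\N v=g\big[M(\varsigma\bn+s\be)+O(\theta+\omega)\big].
\end{equation}
The spiral sheet is the set $\mathcal S=\{0<\Xi<\phi\pmod1\}$. Almost everywhere we have
\begin{equation}\label{Dz}
\N z=\theta\,\frac{k_0(s)}{\bar k}\N\vp\ \text{ in }\mathcal S,\qquad\N z=\frac{\N Z}{1-\phi}+O(\theta),\ \ \N v=0\ \text{ in }Q\setminus\mathcal S .
\end{equation}
In particular $|\N\tilde u|\le Cg$.

Along each circle around $\Sigma$, the phase $\Xi$ runs once through $\R/\mathbb Z$ at constant speed. Hence every bounded profile $A$ satisfies
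\begin{equation}\label{mean}
\int_UA(t,x,\Xi)\,dx=\int_U\bar A(t,x)\,dx .
\end{equation}
Moreover, if $\beta$ is continuous and $1$-periodic, then for fixed $t$ and $\omega$
\begin{equation}\label{weak}
A(t,\cdot,\Xi)\,\beta(n\vp)\rightharpoonup\bar A(t,\cdot)\,\bar\beta\qquad\text{weakly-$*$ in $L^\infty(U)$ as }\theta\to0.
\end{equation}
Indeed, \eqref{mean} allows us to approximate $A$ and $\beta$ by trigonometric polynomials. It remains to note that $e^{2\pi i(j\Xi+ln\vp)}\rightharpoonup0$ on $\{\phi>0\}$ if $(j,l)\ne(0,0)$. For $l\ne0$ this holds because the angular frequency $ln-j$ diverges, and for $l=0$ because $\N Z\ne0$.

\medskip\noindent
\emph{Step 4: the flux.} Let $F=a(\N\tilde u)-a(\N v)=\int_0^1Da(\N v+\tau\N z)\N z\,d\tau$. We use \eqref{k}, \eqref{par}, \eqref{Dv}, \eqref{Dz} and the continuity of $Da$ to get
\begin{equation}\label{flux}
\theta F=B|\N\vp|\big(\be+\varsigma k_1(s)\bn\big)+o(1)\ \text{ in }\mathcal S,\qquad F=F_0+O(\theta)\ \text{ in }Q\setminus\mathcal S .
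\end{equation}
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $B_\eta=\chi_0(M/\eta)B$. Then $B_\eta$ and $\varsigma B_\eta$ are smooth profiles, and $0\le B-B_\eta\le C\eta^{p-2}$. We define the vector fields
\[
F_1=B_\eta\Big(\frac{\N\vp}\theta+Y\Big),\qquad(F_2)_i=\sum_j\partial_j\Big[\frac{\varsigma B_\eta h_1}{n\theta}\,(\bn_i\be_j-\be_i\bn_j)\Big].
\]
Both vanish where $M<\eta$, and
\begin{equation}\label{F12}
\theta(F_1+F_2)=B_\eta|\N\vp|\big(\be+\varsigma k_1(s)\bn\big)+o(1).
\end{equation}
By antisymmetry, $\dive F_2=0$. The vector $\theta^{-1}\N\vp+Y$ is orthogonal to $\N\Xi$, and $\dive_x(B_\eta\N\vp)=0$, where $\dive_x$ is taken at fixed $\xi$. Therefore
\begin{equation}\label{div}
\dive(F_1+F_2)=\dive_x(B_\eta Y).
\end{equation}

We measure the error $E=F-F_0-F_1-F_2$ through
\[
\E(E)=\min\big\{|E|^{p'},\ |E|^2|\N\tilde u|^{2-p}\big\},
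\]
which satisfies $\E(E_1+E_2)\le4\E(E_1)+4\E(E_2)$. There are three regions.
\begin{itemize}
\item Outside $\mathcal S$ we have $E=O(\theta)$.
\item On $\mathcal S\cap\{M\ge\eta\}$ we have $|\N\tilde u|\ge gM/2$ if $\omega+\theta$ is small. By \eqref{par}, \eqref{flux} and \eqref{F12},
\[
\E(E)\le C|\theta E|^2M^{2-p}\le C\eta^{p-2}+o(1).
\]
\item On $\mathcal S\cap\{M<\eta\}$ we have $E=F-F_0$ and $|F|\le C(|\N\tilde u|+\theta)^{p-2}\theta$. If $|\N\tilde u|\ge\theta$, then $\E(F)\le C|\N\tilde u|^{p-2}\theta^2\le C$. Otherwise $\E(F)\le C\theta^p$. Hence $\E(E)\le C$. By \eqref{mean}, the measure of this region does not depend on $\omega$ and $\theta$, and it tends to zero with $\eta$.
\end{itemize}
Thus $\|\E(E)\|_{L^{N+1}(Q)}$ is as small as we wish if we first take $\eta$ small and then $\omega+\theta$ small.

\medskip\noindent
\emph{Step 5: the source.} By convexity, \eqref{k}, \eqref{par}, \eqref{Dv} and \eqref{Dz},
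\[
\gamma\big(|\N\tilde u|^q-|\N v|^q\big)\ge\gamma q|\N v|^{q-2}\N v\cdot\N z=L\bar k^{-1}k_2(s)M^{q-1}|\N\vp|+o(1).
\]
Together with \eqref{div}, this gives $\LL_\gamma\tilde u-\LL_\gamma v\le R-\dive E+o(1)$, where
\[
R=z_t-\dive F_0-\dive_x(B_\eta Y)-L\bar k^{-1}k_2(s)M^{q-1}|\N\vp| .
\]
Here $z_t=(1+S_\xi)Z_t+O(\theta)$, and $S_\xi$ has mean zero. For fixed $\eta$ and $\omega$, the function $R$ is therefore bounded uniformly in $\theta$. By \eqref{weak}, for every $t$ it converges weakly-$*$ to
\[
\bar R=R_0+\dive\big((\bar B-\bar B_\eta)Y\big).
\]
Let $E'(t)$ be the gradient of the Newtonian potential of $(R-\bar R)(t)1_U$, normalized so that $\dive E'=R-\bar R$ in $U$. The kernel is locally integrable, so $E'$ is uniformly bounded and tends to zero pointwise as $\theta\to0$. By \eqref{R0}, $R_0+o(1)\le0$. We conclude that
\begin{equation}\label{sub}
\LL_\gamma\tilde u\le\LL_\gamma v+\dive\tilde E,\qquad\tilde E=E'+(\bar B-\bar B_\eta)Y-E .
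\end{equation}
The number $\e_0=\|\E(\tilde E)\|_{L^{N+1}(Q)}$ can be made arbitrarily small by fixing $\eta$, then $\omega$, and then taking any sufficiently small $\theta$.

\medskip\noindent
\emph{Step 6: the comparison.} Let $u$ be as in (ii) and $y=\tilde u-u$. By \eqref{sub} and convexity,
\[
y_t-\dive\big(a(\N\tilde u)-a(\N u)\big)\le\gamma q|\N\tilde u|^{q-1}|\N y|+\dive\tilde E .
\]
Let $D=|\N\tilde u|^{p-2}|\N y|^2+|\N y|^p$. Using \eqref{par} and $|\N\tilde u|\le Cg$, we have
\begin{gather*}
\big(a(\N\tilde u)-a(\N u)\big)\cdot\N y\ge cD,\qquad\gamma q|\N\tilde u|^{q-1}|\N y|\le CL\sqrt D,\\
|\tilde E|\,|\N y|\le\tfrac c4D+C\E(\tilde E).
\end{gather*}
On the parabolic boundary $y\le l_0:=\|z-Z\|_\infty=O(\theta)$. For $l\ge l_0$ we test with $(y-l)_+$ and apply Gronwall's lemma. With $A_l=\{y>l\}$, we obtain
\[
\sup_t\int_U(y-l)_+^2+\iint_Q|\N(y-l)_+|^p\le C\iint_{A_l}\E(\tilde E)\le C\e_0|A_l|^{\frac N{N+1}} .
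\]
The Gagliardo-Nirenberg inequality then gives, for $l'>l$,
\[
(l'-l)^{p\frac{N+2}N}|A_{l'}|\le C\e_0^{\frac{N+p}N}|A_l|^{\frac{N+p}{N+1}} .
\]
By Stampacchia's lemma, $y\le l_0+C\e_0^{(N+p)/(p(N+2))}$. Since $u-v=z-y$, property (ii) holds for suitable fixed $\eta,\omega$ and all small $\theta$.

\medskip\noindent
\emph{Step 7: conclusion.} With $\omega$ fixed we have $|D^j_{t,x}v|\le Cg\theta^{1-j}$ for $j=0,1,2$. Moreover $\gamma g^q=Lg/\theta$, so (i) follows. If $I=[0,1]$ and $Z_t$ is constant, we take $\chi$ and $\phi$ independent of $t$, and we replace $Z$ by $Z(0,\cdot)$ in the definition of $\Xi$. Then $v$ does not depend on $t$, $z_t=Z_t$, and nothing else changes. \qed

\section{The nonuniqueness results}\label{secn}

We may assume that $0\in\Omega$. Given $\ell,\delta>0$, set
\[
\tau=\ell^p\delta^{2-p},\qquad\gamma=\delta^{q-p+1}\ell^{p-q},\qquad G=\tau^{-1/(2q-p)} .
\]
If $u(t,x)=\delta\,\hat u((t-t_0)/\tau,x/\ell)$, then $\LL_1u=(\delta/\tau)\LL_\gamma\hat u$. The parameters of Proposition \ref{block}(i) satisfy $\delta g/\ell=G$ and $\theta=\ell G^{q-p+1}$. Hence, after this change of variables, the function given by the Proposition satisfies
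\begin{equation}\label{sc}
|v|\le C\theta^2G^{p-q},\qquad|\N v|\le CG,\qquad|\LL_1v|\le C\theta^{-2}G^q .
\end{equation}
An index $j$ will refer to the choice $(\ell,\delta)=(\ell_j,\delta_j)$.

\subsection{Solutions in the existence class}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $0<\mu<N/(\si+1)$ and define $\e$ by $1-4\e=2^{-\mu}$.

\smallskip\noindent
\emph{One step.} Let $\lambda(t)>0$ be affine on $[0,1]$, with $e^{-\lambda(0)}=\e$ and $e^{-4\lambda(1)}=1-\e$. We take
\[
Z=e^{-\lambda(t)|x|^2}-\beta(t),
\]
where $\beta$ is smooth, $\e\le\beta\le2\e$ and $\beta'>0$. We choose $\beta'(0)$ and $\beta'(1)$ so large that $Z_t<\Delta_pZ$ for $t=0$ and $t=1$. At $x=0$ we have $Z_t<0=\Delta_pZ$. For $R>2$ large, we have $Z\le0$ and $Z_t<0\le\Delta_pZ$ on $|x|=R$. Proposition \ref{block} thus applies with $U=B_R$ and $O=(0,1)\times(B_R\setminus\{0\})$. Note that
\begin{equation}\label{step}
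Z(0,\cdot)\le1_{B_1},\qquad Z(1,\cdot)-\e\ge2^{-\mu}\ \text{ in }B_2 .
\end{equation}

\noindent
\emph{The forcing term.} Let $\ell_j=2^{-j}$ and $\delta_j=\ell_j^{-\mu}$. Then $\tau_j=\ell_j^{p+\mu(p-2)}$, and $\gamma_j$, $\theta_j$ are positive powers of $\ell_j$ because $\mu<N/\si$. Set $t_j=\sum_{i\ge j}\tau_i$. We take $J$ so large that $\gamma_J<\gamma_0$, $t_J<T$ and $\overline{B_{R\ell_J}}\subset\Omega$.

For $j\ge J$, let $v$ be the rescaled function of Proposition \ref{block} on $(t_{j+1},t_j)\times B_{R\ell_j}$, and let $v=0$ elsewhere. Then $v$ and $f:=\LL_1v$ are smooth for $t>0$. By \eqref{sc},
\[
\|f\|_{L^r(t_{j+1},t_j;L^m(\Omega))}\le C\theta_j^{-2}G_j^q\,\ell_j^{N/m}\tau_j^{1/r}=C\,\theta_j^{\frac Nm-2}\,G_j^{\,q-\frac{N(q-p+1)}m-\frac{2q-p}r}.
\]
If $m<N/2$ and equality holds in \eqref{F}, the right-hand side is a positive power of $\ell_j$. This remains true for nearby couples. Hence $f$ has the stated summability, and its norms tend to zero as $J\to\infty$. In the same way,
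\[
\big\||\N v|^{2q-p}\big\|_{L^\rho(t_{j+1},t_j;L^\kappa(\Omega))}\le C\tau_j^{1/\rho-1}\ell_j^{N/\kappa},
\]
so that
\begin{equation}\label{Gv}
v\text{ satisfies \eqref{G} whenever}\quad\frac1\rho+\frac N{(p+\mu(p-2))\kappa}>1 .
\end{equation}

\noindent
\emph{The approximating solutions.} For $n\ge J$, let $u_n$ be a bounded solution of \eqref{M} for $t>t_{n+1}$, with $u_n(t_{n+1})=\delta_n1_{B_{\ell_n}}$ (Lemma \ref{cpt}). By Remark \ref{comp}, $u_n\ge v$. If $u_n(t_{j+1})\ge\delta_j1_{B_{\ell_j}}$, then Proposition \ref{block}(ii) and \eqref{step} give $u_n(t_j)\ge\delta_{j-1}1_{B_{\ell_{j-1}}}$. By induction,
\begin{equation}\label{low}
u_n(t_J)\ge\delta_{J-1}1_{B_{\ell_{J-1}}}\qquad\text{for every }n\ge J.
\end{equation}
On the other hand, $\|u_n(t_{n+1})\|_\nu=C\ell_n^{N/\nu-\mu}\to0$ for $1\le\nu\le\si+1$.

\smallskip\noindent
\emph{The a priori estimate.} We argue as in \cite{M}. For $\nu>1$ we test with $\int_0^{u_n}(\e'+|z|)^{\nu-2}dz$. As long as $\|u_n\|_\si$ stays below a constant depending on $\nu$, Lemma \ref{abs} allows us to absorb the gradient term, and we let $\e'\to0$. By the definition of $m_\nu$ and Sobolev's inequality,
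\[
\int_\Omega|f||u_n|^{\nu-1}\le C\|f\|_{m_\nu}\Big(\int_\Omega|u_n|^{\nu-2}|\N u_n|^p\Big)^{1/r_\nu'} .
\]
Therefore
\begin{equation}\label{ap}
\|u_n(t)\|_\nu^\nu+\int_{t_{n+1}}^t\!\int_\Omega|u_n|^{\nu-2}|\N u_n|^p\le C\|u_n(t_{n+1})\|_\nu^\nu+C\|f\|^{r_\nu}_{L^{r_\nu}L^{m_\nu}} .
\end{equation}
Fix $\si_1\in(\si,\si+1)$ such that $f\in L^{r_{\si_1}}L^{m_{\si_1}}$. If $J$ is large, \eqref{ap} with $\nu=\si$ and a continuity argument show that $\|u_n(t)\|_\si$ is as small as we need for all times. So \eqref{ap} holds for all $t$, with $\nu=\min\{2,\si\}$, $\nu=\si$ and $\nu=\si_1$.

\smallskip\noindent
\emph{Conclusion.} By Remark \ref{class} and Lemma \ref{cpt}, a subsequence of $u_n(\cdot+t_{n+1})$ converges in $C([0,T];L^1(\Omega))$ to a solution $u$ of \eqref{M} with $u_0=0$. By \eqref{ap} and Fatou's lemma, $u\in L^\infty L^{\si_1}$ and $u$ satisfies \eqref{RC}. The same argument, applied to $v(\cdot+t_{n+1})$, shows that $v$ is a solution with the same data and that it satisfies \eqref{RC}. Finally $v(t_J)=0$, whereas $u(t_J)\ne0$ by \eqref{low}.
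\end{proof}

\subsection{The case of stationary data}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{The stationary solution.} Let $U=\{1<|x|<16\}$. Let $Z=Z(|x|)$ be smooth, with $Z'<0$ on $[1,16]$ and
\[
Z(1)=-3,\qquad Z(2)=-4,\qquad Z(8)=-2\cdot8^{p'},\qquad Z(16)=-5\cdot8^{p'} .
\]
We take $Z$ of the form $c_1|x|^{-N}+c_2$ on each of the shells $\{1\le|x|\le2\}$ and $\{8\le|x|\le16\}$. On these shells $\Delta_pZ>2c_0$ for some $c_0\in(0,1]$. We apply Proposition \ref{block} to $Z+2c_0t$, with $O=[0,1]\times\{2<|x|<8\}$ and $\e=c_0/2$.

Let $\ell_j=8^{-j}$ and $\delta_j=\ell_j^{p'}$, so that $\tau_j=\delta_j$ and $\gamma_j=\ell_j^{q/(p-1)}$. Fix $J$ with $\gamma_J<\gamma_0$ and $\overline{B_{16\ell_J}}\subset\Omega$. For $j\ge J$ let $v_j(x)$ be the rescaled function of the Proposition, and set
\[
U_j=\ell_jU,\qquad Z_j=\delta_jZ(\cdot/\ell_j),\qquad v=\sum_{j\ge J}v_j,\qquad f=\sum_{j\ge J}\LL_1v_j .
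\]
The supports of the $v_j$ are disjoint, and $v=v_j$ on $U_j$. Since $G_j^{2q-p}=\ell_j^{-p'}$, the bounds \eqref{sc} become
\[
|\N v|^{2q-p}\le C|x|^{-p'},\qquad|f|+|\N v|^q\le C|x|^{-b},\qquad|v|\le C|x|^{\frac{q(3p-4)-p^2}{(p-1)(2q-p)}} .
\]
They also give $\|v_j\|_\si\le C\theta_j^{2+N/\si}$, so $v\in L^\si(\Omega)$. Since $b<N$, Lemma \ref{cpt} applies to the partial sums $v^n=v_J+\dots+v_n$, and $v$ is a solution in $\U$. If $q(3p-4)\ge p^2$, then $v$ is bounded and $|\N v|^p\le C|x|^{-b}$ is integrable.

\smallskip\noindent
\emph{The approximating solutions.} Fix $n\ge J$. For this $n$ only, we redefine
\[
U_{n+1}=B_{2\ell_n},\qquad Z_{n+1}=-\delta_n\big(1+|x|^2/\ell_n^2\big).
\]
Then $2c_0-\Delta_pZ_{n+1}\le A$ in $U_{n+1}$, with $A$ independent of $n$. Let $u_n$ be a bounded solution of \eqref{M} with initial datum $v^n$ and forcing term $\LL_1v^n+A1_{U_{n+1}}$. By Remark \ref{comp}, the function $w_n=u_n-v^n$ satisfies $0\le w_n\le At$. Testing its equation with $w_n$ and using \eqref{Hd}, we get
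\begin{equation}\label{ew}
\iint_{Q_T}|\N w_n|^p\le C\int_\Omega\big(1+|x|^{-p'}\big)\le C .
\end{equation}

\noindent
\emph{The lower bound.} Let $T_0=\min\{T,\delta_J\}$ and
\[
\mu=\min_{J\le j\le n+1}\ \operatorname*{ess\,inf}_{(0,T_0)\times U_j}\,(w_n-Z_j-c_0t).
\]
We claim that $\mu>0$. Suppose that $\mu\le0$. Then, for $J\le j\le n+1$,
\begin{equation}\label{lat}
w_n-Z_j-c_0t\ge\mu+\delta_j\qquad\text{on }(0,T_0)\times\partial U_j .
\end{equation}
On the outermost sphere $|x|=16\ell_J$ this follows from $w_n\ge0$. Every other component of $\partial U_j$ lies inside a neighbouring set $U_{j\pm1}$, and on it $Z_{j\pm1}\ge Z_j+\delta_j$ by our choice of the values of $Z$.

If $t\le\delta_j$, then $w_n-Z_j-c_0t\ge2\delta_j$ in $U_j$, because $Z_j\le-3\delta_j$. If $\delta_j<t\le T_0$, consider on $(t-\delta_j,t)\times U_j$ the function
\[
(s,x)\mapsto Z_j(x)+2c_0(s-t)+c_0t+\mu+c_0\delta_j .
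\]
It lies below $w_n$ at $s=t-\delta_j$, by the definition of $\mu$, and on the lateral boundary, by \eqref{lat}. For $j\le n$, Proposition \ref{block}(ii) yields
\[
w_n(t)-Z_j-c_0t\ge\mu+\tfrac12c_0\delta_j\qquad\text{in }U_j .
\]
For $j=n+1$ the same inequality follows from the comparison principle for $\partial_t-\Delta_p$, since $v^n=0$ and $\partial_tw_n-\Delta_pw_n\ge A$ in $U_{n+1}$. Altogether $\mu\ge\mu+\frac12c_0\delta_{n+1}$, a contradiction. The claim is proved, and it implies
\begin{equation}\label{low2}
w_n\ge c_0t-C|x|^{p'}\qquad\text{for }\ \ell_n<|x|<16\ell_J,\quad t\le T_0 .
\end{equation}

\noindent
\emph{Conclusion.} By \eqref{ew} and Lemma \ref{cpt}, a subsequence of $u_n$ converges to a solution $v+w$ of \eqref{M} with data $v$ and $f$. Here $w\in L^\infty(Q_T)\cap L^p(0,T;W_0^{1,p}(\Omega))$, so $v+w\in\U$. By \eqref{low2}, $w(t)\ne0$ for $0<t\le T_0$. Since the problem is autonomous, the functions $v+w((t-s)_+)$, with $0\le s<T$, are distinct solutions.
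\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
If $\frac1\rho+\frac N{p\kappa}>1$, we use the example of Theorem \ref{T1}, with $\mu$ so small that \eqref{Gv} applies. If $\kappa<N/p'$ and $b<N$, we use the example of Theorem \ref{T4}, for which $|\N v|^{2q-p}\in L^\infty L^\kappa$.
\end{proof}

\appendix
\section{Problems with $L^1$ data and approximating solutions}

Assume \eqref{A1} and \eqref{A2}, and consider the Cauchy-Dirichlet problem for
\[
u_t-\dive a(t,x,\N u)=F,\qquad F\in L^1(Q_T),\quad u_0\in L^1(\Omega).
\]
We use two known results.
\begin{itemize}
\item[(a)] There is a unique renormalized solution, which coincides with the finite energy solution when the latter exists. Two solutions, with right-hand sides $F$ and $G$, satisfy the $L^1$ contraction
\[
\|u(t)-v(t)\|_1\le\|u(0)-v(0)\|_1+\|F-G\|_{L^1(Q_t)}.
\]
If the data converge in $L^1$, then the gradients converge in measure. See \cite{BlMu,P99}.
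\item[(b)] If $u_n$ are finite energy solutions, with $F_n$ bounded in $L^1(Q_T)$ and $u_n(0)$ convergent in $L^1(\Omega)$, then a subsequence converges a.e.\ together with its gradients. See \cite[Theorem 3.3]{BDGO} and \cite{P99}.
\end{itemize}

Let $u,v$ be renormalized solutions with right-hand sides $F,G$, and let $w=u-v$. Let $\psi$ be bounded, nondecreasing, Lipschitz continuous and piecewise $C^1$, with $\psi(0)=0$, and set $\Psi(s)=\int_0^s\psi$. Then, for $0\le s<t\le T$,
\begin{equation}\label{en}
\int_\Omega\Psi(w(t))+\alpha\int_s^t\!\!\int_\Omega\psi'(w)(|\N u|+|\N v|)^{p-2}|\N w|^2\le\int_\Omega\Psi(w(s))+\int_s^t\!\!\int_\Omega(F-G)\psi(w).
\end{equation}
For bounded data this follows by testing with $\psi(w)$. The general case follows from (a) and Fatou's lemma. The same proof applies when $v$ is a positive constant, $G=0$ and $\psi=0$ on $(-\infty,0]$.

\begin{lemma}\label{cpt}
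\begin{itemize}
\item[(i)] Let $u_n$ be bounded finite energy solutions of \eqref{M}, whose data converge in $L^1$ to $u_0$ and $f$. If $\N u_n$ is bounded in $L^{\bar q}(Q_T)$ for some $\bar q>q$, then a subsequence converges in $C([0,T];L^1(\Omega))$, and a.e.\ with its gradients, to a solution with data $u_0$ and $f$.
\item[(ii)] If $u_0$ and $f$ are bounded, then \eqref{M} has a bounded finite energy solution.
\end{itemize}
\end{lemma}

\begin{proof}
By (b) and Vitali's theorem, $|\N u_n|^q$ converges in $L^1(Q_T)$ along a subsequence. Then (a) gives (i).

For (ii) we replace $|\N u|^q$ by $\min\{|\N u|^q,k\}$. This problem has a finite energy solution $u_k$ by \cite{L}. Remark \ref{comp} gives $|u_k|\le\|u_0\|_\infty+t\|f\|_{L^\infty(Q_T)}$. Since $q<p$, testing with $u_k$ bounds $\N u_k$ in $L^p(Q_T)$, and we pass to the limit as in (i).
\end{proof}

\end{document}
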